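\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\irm}{{\rm i}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Weakly hyperbolic equations and truncated roots]{Weakly hyperbolic equations with lower order terms: a short proof of well-posedness by truncation of the roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Garetto and Ruzhansky for weakly hyperbolic equations of order $m$ with time-dependent coefficients and lower order terms, in any space dimension. We cut off the characteristic roots near zero and shift them apart. The energy estimate then follows from Lagrange's interpolation formula. For principal coefficients of class $C^k$ we obtain the Gevrey range $1\le s<1+k/m$, which contains the range $1\le s<1+k/(2(m-1))$ of the original theorem and is larger when $m\ge3$. The same estimate gives the results in ultradistributions, those for analytic principal part, and those for discontinuous lower order terms.
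\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{array}{ll}
D_t^mu+\sum_{h=1}^{m}A_h(t,D_x)D_t^{m-h}u=0,&\quad (t,x)\in[0,T]\times\R^n,\\[2pt]
D_t^{l-1}u(0,x)=g_l(x),&\quad l=1,\dots,m,
\end{array}
\right.
\end{equation}
where $m\ge2$, $n\ge1$, $D=-\irm\partial$, and $A_h$ is a differential operator of order $h$ whose coefficients are bounded measurable functions of $t$. We split its symbol as $A_h=a_h+b_h$, with $a_h$ homogeneous of degree $h$ in $\xi$ and $b_h$ of degree less than $h$, and we put
\[
P(\tau)=\tau^m+\sum_{h=1}^m a_h(t,\xi)\tau^{m-h}=\prod_{j=1}^m(\tau-\lambda_j(t,\xi)),\qquad
B(\tau)=\sum_{h=1}^m b_h(t,\xi)\tau^{m-h}.
\]
For $\xi\in\R^n$ the roots are assumed to be real, and we order them as $\lambda_1\le\dots\le\lambda_m$.

When roots are allowed to coincide, smoothness of the coefficients does not ensure $C^\infty$ well-posedness, even for $\partial_t^2u=a(t)\partial_x^2u$ with $a\ge0$ (Colombini and Spagnolo \cite{CS}). For this equation Colombini, Jannelli and Spagnolo \cite{CJS} obtained well-posedness in the Gevrey classes $G^s$, $s<1+k/2$, when $a\in C^k$, and in $C^\infty$ when $a$ is analytic. For general equations of order $m$ with smooth coefficients, Bronshtein's theorem \cite{B} gives the range $s<1+1/(m-1)$.

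Larger ranges require a condition on the roots. Colombini and Orr\`u \cite{CO} introduced the following one: for some $M>0$,
\begin{equation}\label{LC}
\lambda_i^2+\lambda_j^2\le M(\lambda_i-\lambda_j)^2,\qquad 1\le i<j\le m,\quad t\in[0,T],\quad\xi\in\R^n.
\end{equation}
Under \eqref{LC}, Kinoshita and Spagnolo \cite{KS} treated homogeneous equations of any order in one space dimension. Garetto and Ruzhansky \cite{GR} extended their result to all dimensions and to lower order terms satisfying, for some $L>0$ and $R\ge1$, the Levi conditions
\begin{equation}\label{Levi}
|b_h(t,\xi)|\le L\sum_{i=1}^m|e_{h-1}(\pi_i\lambda)|,\qquad 1\le h\le m,\quad t\in[0,T],\quad|\xi|\ge R.
\end{equation}
Here $e_h$ is the elementary symmetric polynomial of degree $h$, $e_0=1$, and $\pi_i\lambda$ is the list of roots with $\lambda_i$ omitted.

\begin{thm}[{\cite[Theorem 1.2]{GR}}]\label{thm_GR}
Assume \eqref{LC} and \eqref{Levi}. Let the coefficients of the $b_h$ be continuous and those of the $a_h$ be of class $C^k$, $k\ge2$. For data in $G^s$ and $1\le s<1+\frac{k}{2(m-1)}$, problem \eqref{CP} has exactly one solution in $C^m([0,T];G^s)$. For data in $\mathcal E'_{(s)}$ and $1\le s\le1+\frac{k}{2(m-1)}$, it has exactly one solution in $C^m([0,T];\mathcal D'_{(s)})$.
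\end{thm}

The proof in \cite{GR} uses the quasi-symmetriser of D'Ancona and Spagnolo \cite{DS}, together with its near diagonality and an integral lemma for matrix functions from \cite{KS}. The lower order terms are handled by an induction on $m$ and a partition of $\C^m$ into $m$ regions. Analytic coefficients need a further argument, with a different energy near certain exceptional times. Our aims are
\begin{itemize}
\item[(A)] to replace all these steps by one elementary energy estimate;
\item[(B)] to enlarge the range of Gevrey orders, which the same estimate does at no extra cost;
\item[(C)] to include the case $s=1$, data without compact support, and uniqueness, without appealing to other well-posedness theorems.
\end{itemize}

The idea is as follows. By \eqref{LC}, roots can meet only at zero. If we replace a root by zero while it is small, the resulting function of $t$ is therefore of class $C^1$, and its derivative can be estimated by implicit differentiation. After a small shift these functions are distinct, and we diagonalise the equation with respect to them.

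Several ingredients come from earlier work. Shifting the $j$-th root by $j$ times a small quantity and then diagonalising is the method of Colombini and Kinoshita \cite{CK} and of Garetto and Ruzhansky \cite{GR1}, where the roots are mollified in time; see also \cite{DK}. Our energy is the classical B\'ezout form of a strictly hyperbolic polynomial. Nishitani \cite{N} showed that such forms, for approximations of $P$, are quasi-symmetrisers, and Subsection \ref{second} is essentially his argument. Expanding lower order terms in the polynomials obtained by omitting one root goes back to Peyser \cite{P}; see also Spagnolo and Taglialatela \cite{ST}. What we add is the truncation \eqref{mu} and the derivative bound in Lemma \ref{lem_roots}(ii). This bound involves only the scalar coefficients $a_h$, and it is the source of the better exponent.

To state the results, recall that a smooth function $f$ on $\R^n$ belongs to $G^s$ (respectively $G^{(s)}$) if on each compact set $|\partial^\alpha f|\le C_AA^{|\alpha|}|\alpha|!^s$ for some (respectively every) $A>0$. The space $\mathcal E'_{(s)}$ is the dual of $G^{(s)}$. For $s>1$, the space $\mathcal D'_{(s)}\supset\mathcal E'_{(s)}$ is the dual of the space $G_0^{(s)}$ of compactly supported elements of $G^{(s)}$. We use the usual topologies \cite{K}, strong on the duals. For $s=1$ there are no such test functions, and we read $\mathcal D'_{(1)}$ as $\mathcal E'_{(1)}$, the space of analytic functionals in which the data are given. We call \eqref{CP} \emph{well-posed in $X$} if for all $g_1,\dots,g_m\in X$ it has a unique solution $u\in C^m([0,T];X)$, and $u$ depends continuously on the data.

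\begin{thm}\label{thm_main}
Assume \eqref{LC} and \eqref{Levi}. Let the coefficients of the $b_h$ be continuous and those of the $a_h$ be of class $C^k$, $k\ge1$. Set $\sigma=1+k/m$. Then \eqref{CP} is well-posed
\begin{itemize}
\item[(i)] in $G^s$ for $1\le s<\sigma$;
\item[(ii)] in $\mathcal D'_{(s)}$ for $1\le s\le\sigma$.
\end{itemize}
In particular, if the principal coefficients are $C^\infty$, this holds for every $s\ge1$.
\end{thm}

Since $m\le2(m-1)$, this contains Theorem \ref{thm_GR}. We also recover Theorems 1.3 and 1.4 of \cite{GR}, the latter with the larger range.

\begin{thm}\label{thm_an}
If, in Theorem \ref{thm_main}, the coefficients of the $a_h$ are analytic on $[0,T]$, then \eqref{CP} is well-posed in $C^\infty$ and in $\mathcal D'$.
\end{thm}

\begin{thm}\label{thm_bd}
If the coefficients of the $b_h$ are only in $L^\infty(0,T)$, then Theorems \ref{thm_main} and \ref{thm_an} hold with $C^m([0,T];X)$ replaced by $C^{m-1}([0,T];X)\cap W^{\infty,m}([0,T];X)$. Here $W^{\infty,m}$ means that the time derivatives up to order $m$ are bounded, and the equation holds for almost every $t$.
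\end{thm}

Section \ref{SEC:ex} gives two examples. The modified roots are constructed in Section \ref{SEC:roots}, and the energy estimate is proved in Section \ref{SEC:en}. Section \ref{SEC:int} bounds the integral appearing in that estimate. In Section \ref{SEC:wp} we pass from frequency estimates to the three theorems, using the classical Paley--Wiener theorem, and we close with a remark on the Levi conditions.

\section{Examples}\label{SEC:ex}

\subsection*{Example 1}
Let $P=\tau^2-a(t)|\xi|^2$ with $a\ge0$. Then \eqref{LC} holds, and \eqref{Levi} amounts to $|b_2|\le C\sqrt a\,|\xi|$. The roots $\pm\sqrt a\,|\xi|$ need not be differentiable at the zeros of $a$, but the modified roots \eqref{mu} are constant near those points. The weight \eqref{Theta} is $|a'|/(a+\delta^2|\xi|^{-2})$, as in \cite{CJS}, and the range is $s<1+k/2$.

\subsection*{Example 2}
Let $n=1$ and consider
\[
D_t^3u-p(t)D_x^2D_tu+q(t)D_x^3u+b(t)p(t)D_x^2u+d(t)\sqrt{p(t)}\,D_xD_tu=0,
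\]
where $b,d$ are continuous, $p,q\in C^k$ are real, $p\ge0$, and $27q^2\le cp^3$ with $c<4$. The discriminant is at least $(4-c)p^3\xi^6$, while $\sum\lambda_j^2=2p\xi^2$. Hence all differences of roots are comparable to $\sqrt p\,|\xi|$, and \eqref{LC} holds. So does \eqref{Levi}, because $\sum_i|e_1(\pi_i\lambda)|\ge\sqrt{2p}\,|\xi|$ and $\sum_i|e_2(\pi_i\lambda)|\ge p\xi^2$. Theorem \ref{thm_GR} gives $s<1+k/4$, and Theorem \ref{thm_main} gives $s<1+k/3$.

\section{The truncated roots}\label{SEC:roots}

In this section and the next we assume \eqref{LC} and \eqref{Levi}, and that the $a_h$ are $C^1$ in $t$. We fix $\xi\in\R^n$ with $|\xi|\ge R$ and a parameter $\delta$ with $1\le\delta\le|\xi|$. A prime denotes $\partial_t$, and $f\prec g$ means $f\le Cg$ with $C$ independent of $t$, $\xi$, $\delta$ and of the solution considered.

Choose $\chi\in C^1(\R)$ such that $\chi(y)=0$ for $|y|\le1$, $\chi(y)=y$ for $|y|\ge2$, and $|\chi(y)-y|\le2$ for all $y$. Define
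\begin{equation}\label{mu}
\mu_j=\delta\,\chi(\lambda_j/\delta)+5j\delta,\qquad j=1,\dots,m,
\end{equation}
and
\begin{equation}\label{Theta}
\Theta=\sum_{h=1}^m\frac{|a_h'|}{|a_h|+\delta^h}.
\end{equation}
We write $|\lambda|=(|\lambda_1|,\dots,|\lambda_m|)$. Both the principal part and the lower order terms will be compared with
\begin{equation}\label{Pi}
\Pi(x)=\prod_{i=1}^m(x+|\lambda_i|)=\sum_{h=0}^m e_h(|\lambda|)\,x^{m-h},\qquad x>0.
\end{equation}

\begin{lem}\label{lem_roots}
The functions $\mu_j$ are real and $C^1$ in $t$, and $|\mu_j-\lambda_j|\prec\delta$. For $i\ne j$,
\begin{itemize}
\item[(i)] $\delta+|\lambda_i|+|\lambda_j|+|\mu_j|\prec|\mu_i-\mu_j|$;
\item[(ii)] $|\mu_j'|\prec\Theta\,|\mu_i-\mu_j|$.
\end{itemize}
\end{lem}

\begin{proof}
By construction, $|\mu_j-\lambda_j-5j\delta|\le2\delta$. Hence $|\mu_j-\lambda_j|\prec\delta$, and $\mu_j-\mu_i\ge\lambda_j-\lambda_i+\delta$ for $i<j$. Condition \eqref{LC} gives
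\begin{equation}\label{sep}
|\lambda_i|+|\lambda_j|\le\sqrt{2M}\,|\lambda_i-\lambda_j|,\qquad i\ne j,
\end{equation}
and (i) follows.

The ordered roots are continuous in $t$. Near a time at which $|\lambda_j|<\delta$, the function $\mu_j$ is constant and there is nothing more to prove. At a time at which $x:=|\lambda_j|\ge\delta$, the root $\lambda_j$ is simple by \eqref{sep}. It is therefore $C^1$ nearby, with $\lambda_j'=-(\partial_tP)(\lambda_j)/(\partial_\tau P)(\lambda_j)$. Since $|a_h|\le e_h(|\lambda|)$ and $\delta\le x$, we have $(|a_h|+\delta^h)x^{m-h}\le\Pi(x)$ for $1\le h\le m$. Thus
\[
|(\partial_tP)(\lambda_j)|\le\sum_{h=1}^m|a_h'|\,x^{m-h}\le\Theta\,\Pi(x).
\]
On the other hand, by \eqref{sep},
\[
\Pi(x)=2x\prod_{i\ne j}(|\lambda_j|+|\lambda_i|)\prec x\,|(\partial_\tau P)(\lambda_j)|.
\]
So $|\mu_j'|\prec|\lambda_j'|\prec\Theta\,|\lambda_j|$, and (ii) follows from (i).
\end{proof}

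\section{Diagonalisation and energy estimate}\label{SEC:en}

The Fourier transform in $x$ turns the equation in \eqref{CP} into
\begin{equation}\label{ode}
P(D_t)v+B(D_t)v=0.
\end{equation}
In such expressions the coefficients of a polynomial always stand to the left of the powers of $D_t$. For the column $V=(v,D_tv,\dots,D_t^{m-1}v)$, equation \eqref{ode} reads $D_tV=\A(t,\xi)V$, where $\A$ is the companion matrix of $P+B$.

\begin{proposition}\label{prop_en}
There is a constant $C$, independent of $\xi$ and $\delta$, such that every solution of \eqref{ode} satisfies
\[
|V(t)|\le C|\xi|^{m-1}\exp\Big(C\delta+C\int_0^T\Theta\Big)|V(r)|,\qquad t,r\in[0,T].
\]
\end{proposition}

The proof occupies the rest of this section. Set
\[
Q(\tau)=\prod_{i=1}^m(\tau-\mu_i),\qquad Q_j(\tau)=\prod_{i\ne j}(\tau-\mu_i),\qquad w_j=Q_j(D_t)v,
\]
and take $|w|^2=\sum_j|w_j|^2$ as the energy. The $w_j$ are absolutely continuous. From $(\tau-\mu_j)Q_j=Q$ and \eqref{ode} we get, almost everywhere,
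\begin{equation}\label{diag}
D_tw_j-\mu_jw_j=-\irm(\partial_tQ_j)(D_t)v+(Q-P)(D_t)v-B(D_t)v.
\end{equation}

Put
\[
x_l=\delta+|\lambda_l|+|\mu_l|,\qquad N_l=\prod_{i\ne l}(x_l+|\lambda_i|).
\]
Lemma \ref{lem_roots}(i) gives $N_l\prec|Q_l(\mu_l)|$. A polynomial $F$ of degree less than $m$ equals $\sum_lF(\mu_l)Q_l/Q_l(\mu_l)$ by Lagrange's formula. Therefore
\begin{equation}\label{Lag}
|F(D_t)v|\prec|w|\,\max_l\frac{|F(\mu_l)|}{N_l}.
\end{equation}
For $F=\tau^h$ with $0\le h<m$ we have $|F(\mu_l)|\le x_l^{m-1}\le N_l$, because $x_l\ge1$. Together with $|\mu_j|\prec|\xi|$, this shows that
\begin{equation}\label{equiv}
|V|\prec|w|\prec|\xi|^{m-1}|V|.
\end{equation}
It remains to bound the three terms on the right of \eqref{diag}.

\subsection{The time derivative}
For $i\ne j$ we have $Q_j-Q_i=(\mu_j-\mu_i)\prod_{l\ne i,j}(\tau-\mu_l)$. Hence
\[
(\partial_tQ_j)(D_t)v=\sum_{i\ne j}\frac{\mu_i'}{\mu_i-\mu_j}\,(w_j-w_i),
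\]
and Lemma \ref{lem_roots}(ii) gives $|(\partial_tQ_j)(D_t)v|\prec\Theta|w|$.

\subsection{The change of principal part}\label{second}
The polynomial $Q-P$ has degree less than $m$, and
\[
|(Q-P)(\mu_l)|=|P(\mu_l)|\le|\mu_l-\lambda_l|\,N_l\prec\delta N_l.
\]
By \eqref{Lag}, $|(Q-P)(D_t)v|\prec\delta|w|$.

\subsection{The lower order terms}\label{third}
Condition \eqref{Levi} implies $|b_h|\prec e_{h-1}(|\lambda|)$. By \eqref{Pi},
\[
x_l\,|B(\mu_l)|\prec\sum_{h=1}^m e_{h-1}(|\lambda|)\,x_l^{m-h+1}\le\Pi(x_l)\le2x_lN_l.
\]
By \eqref{Lag}, $|B(D_t)v|\prec|w|$.

\begin{proof}[End of the proof of Proposition \ref{prop_en}]
Since $\mu_j$ is real, $\partial_t|w_j|^2=2\,\mathrm{Re}\big(\irm(D_tw_j-\mu_jw_j)\overline{w_j}\big)$. The three bounds and $\delta\ge1$ give
\[
\big|\partial_t|w|^2\big|\prec(\Theta+\delta)\,|w|^2.
\]
Now apply Gronwall's lemma, in either direction of time, and then \eqref{equiv}.
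\end{proof}

\section{Estimates for the principal coefficients}\label{SEC:int}

To bound $\int\Theta$ we need a fact about one scalar function. Part (i) below is a version of the lemma of Colombini, Jannelli and Spagnolo \cite{CJS}, which Tarama \cite{T} extended to functions that change sign; see also \cite{GG}. We give a direct proof by Taylor approximation on short intervals, a device familiar from quantitative Sard theorems \cite{Y}.

\begin{lem}\label{lem_int}
Let $\mathcal B$ be a set of real functions on $[0,T]$, and put $J(f,\eta)=\int_0^T|f'|/(|f|+\eta)\,dt$. The following bounds hold uniformly for $f\in\mathcal B$ and $0<\eta\le1$.
\begin{itemize}
\item[(i)] If $\mathcal B$ is bounded in $C^k([0,T])$, $k\ge1$, then $J(f,\eta)\le C\eta^{-1/k}$.
\item[(ii)] If $\mathcal B$ is bounded in a finite-dimensional space of real analytic functions on $[0,T]$, then $J(f,\eta)\le C\log(2/\eta)$.
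\end{itemize}
\end{lem}

\begin{proof}
(i) We first show that
\begin{equation}\label{level}
\int_{\{|f|\le y\}}|f'|\,dt\le Cy^{1-1/k},\qquad y>0.
\end{equation}
For $y\ge1$ this is clear. For $y<1$, divide $[0,T]$ into $\lceil y^{-1/k}\rceil$ equal intervals. On one of them, $I$, let $p$ be the Taylor polynomial of $f$ of degree $k-1$ at the left endpoint. Since $|I|\le Ty^{1/k}$, we have $\int_I|f'-p'|\le C_0y$, and hence also $|f-p|\le C_0y$ on $I$. The interval $I$ splits into at most $k$ intervals on which $p$ is monotone. Therefore
\[
\int_{I\cap\{|f|\le y\}}|f'|\le C_0y+\int_{I\cap\{|p|\le(1+C_0)y\}}|p'|\le C_0y+2k(1+C_0)y.
\]
Summing over $I$ proves \eqref{level}. Since $(|f|+\eta)^{-1}\le\int_{\max(|f|,\eta)}^\infty y^{-2}\,dy$, Fubini's theorem now gives
\[
J(f,\eta)\le\int_\eta^\infty\int_{\{|f|\le y\}}|f'|\,dt\,\frac{dy}{y^2}\le Ck\,\eta^{-1/k}.
\]

(ii) The derivatives $f'$ lie in a finite-dimensional space $\mathcal G$ of real analytic functions. If $0\ne g\in\mathcal G$, then $[0,T]$ is covered by finitely many compact intervals on each of which some derivative of $g$, of order $\ge0$, has no zero. The same intervals and orders serve for all elements of $\mathcal G$ near $g$, and Rolle's theorem bounds their number of zeros. By compactness of the unit sphere of $\mathcal G$, there is $N$ such that every nonzero element has at most $N$ zeros. So $[0,T]$ splits into at most $N+1$ intervals on which $f$ is monotone. Each contributes at most $2\log(1+\sup|f|/\eta)$ to $J(f,\eta)$.
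\end{proof}

\section{Proofs of the well-posedness results}\label{SEC:wp}

For $\zeta\in\C^n$, let $E(t,r,\zeta)$ be the fundamental matrix defined by $D_tE=\A(t,\zeta)E$ and $E(r,r,\zeta)=I$. It is entire in $\zeta$, and
\begin{equation}\label{integral}
E(t,r)=I+\irm\int_r^t\A(\theta)E(\theta,r)\,d\theta=I+\irm\int_r^tE(t,\theta)\A(\theta)\,d\theta.
\end{equation}

\begin{proposition}\label{prop_E}
Under the assumptions of Theorem \ref{thm_main}, with the coefficients of the $b_h$ only bounded, there are $C,\rho>0$ such that for all $t,r\in[0,T]$,
\begin{align}
|E(t,r,\zeta)|&\le C\esp^{\rho|\zeta|},&&\zeta\in\C^n,\label{type}\\
|E(t,r,\xi)|&\le C\esp^{C|\xi|^{1/\sigma}},&&\xi\in\R^n.\label{gev}
\end{align}
If the principal coefficients are analytic, then for some $N$ we also have
\begin{equation}\label{pol}
|E(t,r,\xi)|\le C(1+|\xi|)^N,\qquad\xi\in\R^n.
\end{equation}
\end{proposition}

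\begin{proof}
Let $\nu=1+|\zeta|$. Conjugating $\A(t,\zeta)$ by $\mathrm{diag}(\nu^{m-1},\dots,\nu,1)$ gives a matrix of norm at most $C\nu$. Hence $|E|\le C\nu^{m-1}\esp^{CT\nu}$. This proves \eqref{type}, and also the other two bounds for $|\xi|\le R$.

For $|\xi|\ge R$, put $\omega=\xi/|\xi|$ and $\eps=\delta/|\xi|\le1$. By homogeneity,
\[
\int_0^T\Theta\,dt=\sum_{h=1}^mJ\big(a_h(\cdot,\omega),\eps^h\big).
\]
The functions $a_h(\cdot,\omega)$, $|\omega|=1$, are real and form a bounded set in the span of the finitely many principal coefficients. Lemma \ref{lem_int}(i) gives $\int\Theta\le C(|\xi|/\delta)^{m/k}$. For $\delta=|\xi|^{m/(m+k)}=|\xi|^{1/\sigma}$ this bound equals $C\delta$, and Proposition \ref{prop_en} yields \eqref{gev}. In the analytic case take $\delta=1$. Lemma \ref{lem_int}(ii) gives $\int\Theta\le C\log(2|\xi|)$, and \eqref{pol} follows.
\end{proof}

What remains is standard and does not involve the roots. We use the Paley--Wiener theorem in the following form \cite[Chapter III, Theorem 4.9]{SW}: an entire function that is $O(\esp^{\rho|\zeta|})$ on $\C^n$ and square integrable on $\R^n$ is the Fourier transform of a function supported in $\{|x|\le2\rho\}$. The precise radius will not matter.

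\begin{lem}\label{lem_PW}
Consider a family of entire functions $F$ satisfying the bounds \eqref{type} and \eqref{gev} uniformly, with $\sigma>1$. Then the operators $F(D_x)$ are convolutions with kernels supported in a fixed ball. They form an equicontinuous family on $G^s$ for $1\le s<\sigma$, and on $\mathcal D'_{(s)}$ for $1\le s\le\sigma$. If \eqref{pol} holds uniformly, they are also equicontinuous on $C^\infty$ and on $\mathcal D'$.
\end{lem}

\begin{proof}
For a closed ball $\Omega$ and $H>0$ put
\[
\|\varphi\|_H=\sup_\alpha\sup_\Omega H^{|\alpha|}|\partial^\alpha\varphi|/|\alpha|!^\sigma.
\]
If $\varphi\in G_0^{(\sigma)}$ is supported in $\Omega$, integration by parts gives
\[
|\widehat\varphi(\xi)|\le C\|\varphi\|_H\inf_{p\ge0}\,p!^\sigma\Big(\frac{\sqrt n}{H|\xi|}\Big)^p\le C'\|\varphi\|_H\,\esp^{-c(H|\xi|)^{1/\sigma}},
\]
where $c>0$ depends only on $n$ and $\sigma$. By \eqref{gev}, the formula
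\[
\langle K,\varphi\rangle=(2\pi)^{-n}\int F(\xi)\widehat\varphi(-\xi)\,d\xi
\]
therefore defines a kernel $K$, and $|\langle K,\varphi\rangle|\le C\|\varphi\|_H$ for such $\varphi$ and a fixed large $H$.

Take $\psi\in G_0^{(\sigma)}$ with integral $1$ and support in the unit ball. For $0<\eta\le1$, the Paley--Wiener theorem applies to $F(\zeta)\widehat\psi(\eta\zeta)$ with $\rho+1$ in place of $\rho$. Letting $\eta\to0$, we see that $K$ is supported in $\{|x|\le2\rho+2\}$. Now fix $\Omega=\{|x|\le2\rho+3\}$, and multiply by a cut-off in $G_0^{(\sigma)}$ that is supported in $\Omega$ and equals $1$ near the smaller ball. Leibniz's rule gives $\|\varphi_1\varphi_2\|_H\le\|\varphi_1\|_{2H}\|\varphi_2\|_{2H}$, so
\begin{equation}\label{kernel}
|\langle K,\varphi\rangle|\le C\|\varphi\|_{2H},\qquad\varphi\in G^{(\sigma)},
\end{equation}
uniformly in $F$.

Let $g\in G^{(\sigma)}$ satisfy $|\partial^\alpha g|\le A^{|\alpha|}|\alpha|!^s$ on $x-\Omega$ for all $\alpha$. From \eqref{kernel} and $(p+q)!\le2^{p+q}p!\,q!$ we obtain
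\[
|\partial^\beta(K*g)(x)|\le C(2^sA)^{|\beta|}|\beta|!^s\,\sup_{p\ge0}\,(2^{s+1}AH)^p\,p!^{s-\sigma}.
\]
The supremum is finite for all $A$ if $s<\sigma$, and for small $A$ if $s=\sigma$. This proves equicontinuity on $G^s$ for $1\le s<\sigma$ and on $G^{(s)}$ for $1\le s\le\sigma$. As supports grow by a bounded amount, it also proves equicontinuity on $G_0^{(s)}$ for $1<s\le\sigma$. Applying this to the functions $F(-\zeta)$ and transposing gives the assertion for $\mathcal D'_{(s)}$.

Under \eqref{pol}, the bound \eqref{kernel} holds with the norm of $C^{N'}(\Omega)$ on the right, for an integer $N'>N+n$. This gives equicontinuity on $C^\infty$ and $C_0^\infty$, and by transposition on $\mathcal D'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main}, \ref{thm_an} and \ref{thm_bd}]
Let $X$ be any of the spaces in the statements, and set $S(t,r)=E(t,r,D_x)$. By \eqref{integral}, the difference quotients of $E$ in $t$ and in $r$ satisfy the bounds of Proposition \ref{prop_E}, with larger constants. By Lemma \ref{lem_PW}, the operators $S(t,r)$ and their difference quotients are equicontinuous on $X^m$. The identities \eqref{integral} pass to the kernels by Fubini's theorem, and hence to $S(t,r)$.

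\emph{Existence.} Let $g=(g_1,\dots,g_m)\in X^m$. The function $U(t)=S(t,0)g$ is Lipschitz with values in $X^m$, depends continuously on $g$, and satisfies
\begin{equation}\label{U}
U(t)=g+\irm\int_0^t\A(\theta,D_x)U(\theta)\,d\theta.
\end{equation}
The first $m-1$ rows of \eqref{U} say that $u=U_1$ lies in $C^{m-1}([0,T];X)$ and that $U_l=D_t^{l-1}u$. The last row is the equation in \eqref{CP}. It shows that $D_t^mu$ is bounded, and continuous if the coefficients are continuous.

\emph{Uniqueness.} For any solution $u$ in the stated class, $U=(u,D_tu,\dots,D_t^{m-1}u)$ satisfies \eqref{U}, and is therefore Lipschitz. Fix $t$. At every common Lebesgue point $r$ of the finitely many coefficients, \eqref{U} and \eqref{integral} give
\[
\partial_rU(r)=\irm\A(r,D_x)U(r),\qquad\partial_rS(t,r)=-\irm S(t,r)\A(r,D_x),
\]
the latter on each fixed element of $X^m$. Equicontinuity justifies the product rule, so the Lipschitz function $r\mapsto S(t,r)U(r)$ has derivative zero almost everywhere. Testing against continuous linear functionals shows that it is constant. Thus $U(t)=S(t,0)g$.
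\end{proof}

\begin{remark}
The Levi conditions were used only in Subsection \ref{third}, where the weaker bound $|B(D_t)v|\prec\delta|w|$ would have been enough. Since $\delta\le x_l$, the computation made there gives this bound, for $\delta=|\xi|^{1/\sigma}$, as soon as
\[
|b_h(t,\xi)|\le L\sum_{p=0}^{h-1}e_p(|\lambda|)\,|\xi|^{(h-p)/\sigma},\qquad1\le h\le m,\quad|\xi|\ge R.
\]
Theorem \ref{thm_main} therefore holds with this condition in place of \eqref{Levi}. In particular, the terms of $b_h$ of degree at most $h/\sigma$ in $\xi$ need no Levi condition.
\end{remark}

\end{document}
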